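\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\supp}{\operatorname{supp}}

\title[A maximum principle for random plane automorphisms]{A maximum principle for random products of plane polynomial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nerri\`ere constructed Green functions for random products in a non-elementary, purely loxodromic group of automorphisms of $\mathbb{A}^2_\C$, and deduced that stationary measures have compact support. We give a short and elementary proof of these results, based on a convexity inequality along the geodesics of the Bass-Serre tree. The same inequality gives compactness of the support for every finitely supported non-elementary random walk.
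\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a probability measure $\mu$ on $G:=\mathrm{Aut}(\mathbb{A}^2_\C)$ whose support $\Sigma_\mu$ is finite, and let $\Gamma$ be the group generated by $\Sigma_\mu$. An itinerary $\omega=(f_n)_{n\geq 0}\in\Sigma_\mu^{\mathbb N}$, drawn with law $\Prob:=\mu^{\mathbb N}$, determines the products
$$f^n_\omega:=f_{n-1}\circ\cdots\circ f_0.$$
Write $A$ for the affine group and $E$ for the group of elementary maps $(\alpha x+P(y),\beta y+\delta)$, where $\alpha\beta\neq0$ and $P\in\C[y]$. An automorphism is \textbf{loxodromic} if none of its conjugates lies in $E$. We call $\mu$ \textbf{non-elementary} if two loxodromic elements of $\Gamma$ generate a free group of rank two, and \textbf{purely loxodromic} if the identity is the only element of $\Gamma$ that is not loxodromic.

\subsection{Stationary measures}
A Borel probability measure $\nu$ on $\C^2$ is \textbf{stationary} if $\nu=\sum_f\mu(f)f_*\nu$. The following is \cite[Theorem 1.1]{Ne}.

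\begin{thm}[Nerri\`ere]\label{compact}
If $\mu$ is non-elementary and purely loxodromic, then one compact subset of $\C^2$ carries all the stationary measures.
\end{thm}

Call $\mu$ \textbf{non-dissipative} if $\sum_f\mu(f)\log|\mathrm{Jac}(f)|\geq0$. Under this condition, a theorem of Roda \cite{Ro} leads to stiffness \cite[Theorem 1.2]{Ne}.

\begin{thm}[Nerri\`ere]\label{stiff}
If $\mu$ is non-elementary, purely loxodromic and non-dissipative, then all stationary measures are $\Gamma$-invariant.
\end{thm}

We quote Roda's theorem in the form used in \cite{Ne} (Theorem \ref{roda} below), and we do not reprove it. For Theorem \ref{stiff}, what we simplify is the verification of its hypotheses.

Our method also covers groups that are not purely loxodromic. This case is left open in \cite{Ne}, and stiffness is expected to hold there \cite[Section 1.2]{Du}.

\begin{thm}\label{general}
Theorem \ref{compact} holds for every finitely supported non-elementary $\mu$. By the same appeal to Roda's theorem, Theorem \ref{stiff} holds for every finitely supported, non-elementary and non-dissipative $\mu$.
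\end{thm}

\subsection{Green functions}
Let $\Vert\cdot\Vert$ be the sup norm on $\C^2$ and write $\mathbb P^2=\C^2\cup L_\infty$. The central results of \cite{Ne} are its Theorems 1.6 and 1.7, which we prove in the following slightly more precise form.

\begin{thm}[Nerri\`ere]\label{green}
Assume that $\mu$ is non-elementary and purely loxodromic.
\begin{enumerate}
\item For almost every $\omega$, the functions $\frac{1}{\deg f^n_\omega}\log^+\Vert f^n_\omega\Vert$ converge locally uniformly on $\C^2$. Their limit $G_\omega$ is continuous and plurisubharmonic.
\item There are a finite set $F\subset L_\infty$ and open sets $U(a)\subset\C^2$, $a\in F$, such that the closure of $U(a)$ in $\mathbb P^2$ is a neighborhood of $L_\infty\setminus\{a\}$ and, almost surely, $G_\omega>0$ on $U(a(\omega))$ for some $a(\omega)\in F$.
\end{enumerate}
\end{thm}

\begin{thm}[Nerri\`ere]\label{distinct}
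With the same hypotheses, for $\Prob\otimes\Prob$-almost every $(\omega,\omega')$, the zero loci of $G_\omega$ and $G_{\omega'}$ are unbounded and their intersection is compact. In particular $G_\omega\neq G_{\omega'}$.
\end{thm}

\subsection{Ingredients of the proofs}
The vertices of one type in the Bass-Serre tree of $G$ are represented by polynomials, and three consecutive ones $p,q,r$ satisfy $r=\alpha p+P(q)$ with $\deg P\geq2$. Setting $\ell_p:=\log^+(|p|/R)$ with $R$ large, we get
$$2\ell_q\leq\max(\ell_p,\ell_r)\qquad\text{on all of }\C^2.$$
This is a maximum principle along geodesics. Along a ray, it shows that the functions $\ell_p/\deg p$ form a locally uniformly Cauchy sequence, so \emph{every} end $\xi$ of a suitable subtree has a Green function $G_\xi$. Along the geodesic joining two ends, it shows that $\{G_\xi=G_{\xi'}=0\}$ is compact. Probability is needed only to know that the walk converges to an end with atomless law.

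Apart from Jung's theorem, the proofs of Theorems \ref{compact}, \ref{green} and \ref{distinct} use only textbook facts on trees, martingales and plurisubharmonic functions. The original proof relies on the Maher--Tiozzo theory of random walks on non-proper spaces, and treats convergence, continuity and plurisubharmonicity separately. To distinguish the Green functions, it then uses towers of blow-ups, the WPD property, the Poisson boundary, the entropy criterion and logarithmic tracking. None of these tools enters our proofs of these three theorems.

\subsection{Related results}
The idea of reading random products on the Bass-Serre tree, and of reducing to finitely many maps, comes from \cite{Ne}. There the reduction rests on a result of Lamy \cite[Proposition 3.18]{La1}. Lemma \ref{finite} is a version of that result, and we prove it directly. Before \cite{Ne}, Quintero Santander \cite{QS} obtained Theorem \ref{compact} for a family of ping-pong groups, and Cantat--Dupont--Martin-Baillon \cite{CDM} studied the analogous problem on Markov surfaces.

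Our convexity inequality is a symmetric form of the classical filtration for H\'enon maps \cite{FM,BS,HO}. Green functions for sequences of H\'enon maps are also well known; see for instance Bera \cite{Be}. What we add is the use of the inequality in both directions along all geodesics. Lemma \ref{walk} is classical \cite{CS}, and the proof we include follows ideas of Furstenberg \cite{Fu}. Theorem \ref{general} uses a Foster--Lyapunov function, a method familiar in homogeneous dynamics from Eskin--Margulis \cite{EM}.

\subsection{Organization of the paper}
Section \ref{sec2} describes the tree and the walk. Section \ref{sec3} contains the maximum principle and the proof of Theorem \ref{green}. Theorems \ref{distinct} and \ref{compact} are proved in Section \ref{sec4}. Section \ref{sec5} deals with Theorems \ref{stiff} and \ref{general}, and the earlier sections do not depend on it. Until Section \ref{sec52}, the measure $\mu$ is non-elementary and purely loxodromic.

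\section{The Bass-Serre tree and the random walk}\label{sec2}

We label vertices of the tree by polynomials, pass to a locally finite subtree, and show that the walk converges to an end.

\subsection{Variables and chains}
By Jung's theorem \cite{Ju}, $G$ is the product of $A$ and $E$ amalgamated over $A\cap E$. Equivalently \cite{Se}, the graph $\mathcal T$ with vertex set $A\backslash G\sqcup E\backslash G$, in which $Ag$ is joined to $Eg$ for each $g\in G$, is a tree. The group $G$ acts on $\mathcal T$ on the right. Every affine map is conjugate to an elementary one, so a loxodromic element fixes no vertex. We take $o:=A$ as base vertex.

A \textbf{variable} is a component of an automorphism. We write $[p]$ for the class of a variable $p$ modulo $p\mapsto\beta p+\delta$, $\beta\neq0$. Since Jacobians are constant, an automorphism with second component $\beta y+\delta$ belongs to $E$. We may therefore identify $Eg$ with $[y\circ g]$. We call these vertices \textbf{$E$-vertices}; the action on them is $[p]g=[p\circ g]$.

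The neighbors of $Ag$ are the classes $[l\circ g]$, with $l$ a polynomial of degree one. Hence, if $[p]\neq[q]$ have a common neighbor, then $(p,q)$ is an automorphism and this neighbor is $A(p,q)$. A \textbf{chain} is the sequence of successive $E$-vertices on a finite or infinite geodesic.

\begin{lem}\label{relation}
If $[p],[q],[r]$ is a chain, then $r=\alpha p+P(q)$ with $\alpha\in\C^*$ and $\deg P\geq2$.
\end{lem}

\begin{proof}
The automorphism $(r,q)\circ(p,q)^{-1}$ has second component $y$, so it equals $(\alpha x+P(y),y)$. It is not affine, because $A(p,q)\neq A(r,q)$.
\end{proof}

\subsection{A locally finite subtree}\label{sec22}
Let $Y$ be a finite subtree containing $o$, $[x]$, $[y]$ and the vertices $of$ for $f\in\Sigma_\mu$. Since $Y$ meets each $Yf$, the union $X:=\bigcup_{g\in\Gamma}Yg$ is a $\Gamma$-invariant subtree. Let $\partial X$ be its space of ends.

The group $\Gamma$ acts freely on the vertices. So for each $E$-vertex $v$ of $X$ we can choose a variable $p_v$ in the class $v$, in such a way that
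$$p_{vg}=p_v\circ g\qquad(g\in\Gamma).$$

\begin{lem}\label{finite}
The tree $X$ is locally finite. As $u,v,w$ ranges over the chains of $X$, only finitely many pairs $(\alpha,P)$ occur in the relations $p_w=\alpha p_u+P(p_v)$.
\end{lem}

\begin{proof}
The edges of $X$ form finitely many orbits. Two distinct edges at one vertex lie in distinct orbits, since an element sending one to the other would fix that vertex. Thus $X$ is locally finite, and the chains $u,v,w$ form finitely many orbits. The pair $(\alpha,P)$ is constant along each orbit.
\end{proof}

\subsection{Convergence to an end}

\begin{lem}\label{walk}
For almost every $\omega$, the vertices $of^n_\omega$ converge to an end $\xi(\omega)\in\partial X$. The law $\eta$ of $\xi(\omega)$ has no atom.
\end{lem}

\begin{proof}
The stabilizer in $\Gamma$ of an end embeds in $\mathbb Z$, through the amount by which it shifts a ray to that end: an element with zero shift fixes a vertex. As $\Gamma$ contains a free group of rank two, it has no finite orbit in $\partial X$. It follows that stationary measures on $\partial X$ have no atom, since the atoms of largest mass would form a finite invariant set.

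Next we show that the walk $(f^n_\omega)$ on $\Gamma$ is transient. The compact space $\partial X$ carries a stationary measure $\eta_0$. Its images $\eta_0f^n_\omega$ form a martingale, so they converge almost surely. If the walk were recurrent, it would visit $1$ and every $f\in\Sigma_\mu$ infinitely often, and $\eta_0$ would be $\Gamma$-invariant. This is impossible, because a measure invariant under a loxodromic element is carried by the two ends of its axis.

Since the action is free and $X$ is locally finite, $of^n_\omega$ eventually leaves every ball. Its steps have bounded length $\mathrm{dist}(of_n,o)$, so it converges to an end. Finally $\xi(f_0,f_1,\dots)=\xi(f_1,f_2,\dots)f_0$, so $\eta$ is stationary and has no atom.
\end{proof}

\section{Maximum principle and Green functions}\label{sec3}

In this section we attach a Green function to each end of $X$, and we identify $G_\omega$ with the Green function of $\xi(\omega)$.

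\subsection{The maximum principle}
Choose $R\geq1$ such that each of the finitely many pairs $(\alpha,P)$ of Lemma \ref{finite} satisfies
$$|P(t)|\geq(1+|\alpha|)\,R\,(|t|/R)^{\deg P}\qquad\text{for }|t|\geq R.$$
This is possible because $\deg P\geq2$. For each $E$-vertex $v$ of $X$, define a continuous plurisubharmonic function on $\C^2$ by
$$\ell_v:=\log^+(|p_v|/R).$$
Given a chain $(v_k)$, we write $p_k:=p_{v_k}$ and $\ell_k:=\ell_{v_k}$. We denote by $d_k\geq2$ the degree of $P$ in the relation $p_{k+1}=\alpha p_{k-1}+P(p_k)$.

\begin{lem}\label{convex}
There is a constant $C$ such that, for every chain of $X$ and at every point of $\C^2$,
\begin{align}
d_k\ell_k&\leq\max(\ell_{k-1},\ell_{k+1}),\label{low}\\
\ell_{k+1}&\leq\max(\ell_{k-1},d_k\ell_k)+C.\label{up}
\end{align}
\end{lem}

\begin{proof}
Inequality \eqref{low} is trivial where $|p_k|<R$. Elsewhere,
$$(1+|\alpha|)R(|p_k|/R)^{d_k}\leq|P(p_k)|=|p_{k+1}-\alpha p_{k-1}|\leq(1+|\alpha|)\max(|p_{k-1}|,|p_{k+1}|).$$
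Inequality \eqref{up} follows from $|p_{k+1}|\leq|\alpha||p_{k-1}|+|P(p_k)|$.
\end{proof}

\begin{lem}[Maximum principle]\label{max}
Let $v_0,\dots,v_n$ be a chain. The following hold at every point of $\C^2$.
\begin{enumerate}
\item If $2\ell_k>\ell_{k-1}$ for some $k\geq1$, then $\ell_{j+1}\geq d_j\ell_j>0$ for $k\leq j<n$.
\item $\ell_k\leq\max(2^{-k}\ell_0,\,2^{k-n}\ell_n)$ for $0\leq k\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
If $2\ell_k>\ell_{k-1}$ and $k<n$, then \eqref{low} forces $\ell_{k+1}\geq d_k\ell_k>0$. In particular $2\ell_{k+1}>\ell_k$, and (1) follows by induction.

For (2), we may assume that $0<k<n$ and $\ell_k>0$. By \eqref{low}, after reversing the chain if necessary, $\ell_{k+1}\geq2\ell_k$. Then (1), applied at the index $k+1$, gives $\ell_n\geq2^{n-k}\ell_k$.
\end{proof}

\subsection{The Green function of an end}
Let $v_1,v_2,\dots$ be the $E$-vertices of a geodesic of $X$ issued from $o$. Put $v_0:=[x]$ if $v_1\neq[x]$, and $v_0:=[y]$ otherwise. Then $(v_k)_{k\geq0}$ is a chain, which we call \textbf{rooted}. The map $(p_0,p_1)$ is an affine automorphism, and induction on $k$ gives
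\begin{equation}\label{deg}
\deg p_{k+1}=d_k\deg p_k\geq2^k\qquad(k\geq1).
\end{equation}
For each $E$-vertex $v$ of $X$, set $G_v:=\ell_v/\deg p_v$.

\begin{prop}\label{ends}
For every $\xi\in\partial X$, the functions $G_v$ converge locally uniformly, as $v\to\xi$, to a continuous plurisubharmonic function $G_\xi\geq0$. The map $(\xi,z)\mapsto G_\xi(z)$ is continuous.
\end{prop}

\begin{proof}
Consider a rooted chain and $k\geq1$. Lemma \ref{max}.(2) gives both $\ell_{k-1}\leq\max(\ell_0,\ell_{k+1})$ and $\ell_{k-1}\leq\max(\ell_0,\ell_k)$. Inserting the first bound in \eqref{low} and the second in \eqref{up}, we obtain
$$|\ell_{k+1}-d_k\ell_k|\leq\ell_0+C\leq M:=\max(\ell_{[x]},\ell_{[y]})+C.$$
By \eqref{deg}, $|G_{v_{k+1}}-G_{v_k}|\leq2^{-k}M$. Therefore, if the geodesics from $o$ to $v$ and to $w$ share $k\geq1$ $E$-vertices, then
$$|G_v-G_w|\leq2^{2-k}M\qquad\text{on }\C^2.$$
The function $M$ is locally bounded, so all the assertions follow.
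\end{proof}

\begin{lem}\label{zero}
Let $(v_k)$ be the rooted chain going to $\xi$, and let $K_\xi:=\{G_\xi=0\}$. Then $z\in K_\xi$ if and only if $2\ell_k(z)\leq\ell_{k-1}(z)$ for all $k\geq1$. In that case $\ell_k(z)\to0$.
\end{lem}

\begin{proof}
If all these inequalities hold, then $\ell_k(z)\to0$ and $G_\xi(z)=0$. If the $k$-th one fails, then by Lemma \ref{max}.(1) and \eqref{deg} the sequence $(G_{v_j}(z))_{j\geq k}$ is positive and non-decreasing. Hence $G_\xi(z)>0$.
\end{proof}

\subsection{Random products}

\begin{proof}[Proof of Theorem \ref{green}]
(1) For $g\in\Gamma$, the components $x\circ g$ and $y\circ g$ are obtained from $p_{[x]g}$ and $p_{[y]g}$ by two affine maps of $\C$ that do not depend on $g$. Hence
$$\log^+\Vert g\Vert=\max(\ell_{[x]g},\ell_{[y]g})+O(1),\qquad\deg g=\max(\deg p_{[x]g},\deg p_{[y]g}),$$
where $O(1)$ is uniform on $\Gamma\times\C^2$. Take $g=f^n_\omega$. The vertices $[x]g$ and $[y]g$ are adjacent to $og$, so they converge to $\xi(\omega)$ by Lemma \ref{walk}, and $\deg g\to\infty$ by \eqref{deg}. Thus
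$$\frac{\log^+\Vert g\Vert}{\deg g}=\max\left(s_nG_{[x]g},\,t_nG_{[y]g}\right)+o(1)$$
with $s_n,t_n>0$ and $\max(s_n,t_n)=1$. By Proposition \ref{ends}, this converges locally uniformly to $G_\omega:=G_{\xi(\omega)}$.

(2) The first vertex $v_1$ of a rooted chain is one of the finitely many neighbors of $o$ in $X$. It determines $v_0$, and it is determined by the point at infinity $a$ of the line $\{p_1=0\}$. Let $F$ be the set of these points, and put
$$U(a):=\{2\ell_1>\ell_0\}=\{|p_1|>R,\ |p_1|^2>R|p_0|\}.$$
By Lemma \ref{zero}, $G_\xi>0$ on $U(a)$ whenever the ray from $o$ to $\xi$ passes through $v_1$. As $z$ tends to a point of $L_\infty\setminus\{a\}$, we have $|p_1(z)|\to\infty$ while $p_0(z)/p_1(z)$ stays bounded, so $z$ eventually lies in $U(a)$. The closure of $U(a)$ is therefore a neighborhood of $L_\infty\setminus\{a\}$.
\end{proof}

\section{Zero loci of Green functions}\label{sec4}

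We now apply the maximum principle to the geodesic between two ends. This gives Theorems \ref{distinct} and \ref{compact}.

\subsection{Separation of the ends}

\begin{prop}\label{separate}
Let $\xi,\xi'\in\partial X$ be distinct. Then $K_\xi\cap K_{\xi'}$ is compact, while $K_\xi$ is unbounded.
\end{prop}

\begin{proof}
Let $(w_j)_{j\in\mathbb Z}$ be the chain from $\xi'$ to $\xi$, and let $z\in K_\xi\cap K_{\xi'}$. By Lemma \ref{zero}, $\ell_{w_j}(z)\to0$ as $j\to\pm\infty$. By Lemma \ref{max}.(2), $\ell_{w_j}(z)=0$ for every $j$. So the closed set $K_\xi\cap K_{\xi'}$ lies in $\{|p_{w_0}|\leq R,\ |p_{w_1}|\leq R\}$, which is compact because $(p_{w_0},p_{w_1})$ is an automorphism.

Now let $(v_k)$ be the rooted chain going to $\xi$, and fix $c\in\C$. For $k\geq2$, the variable $p_k$ is irreducible of degree at least $2$. The curve $\{p_k=0\}$ is thus isomorphic to $\C$ and is not a line. On this curve $p_0$ is a non-constant polynomial, so it takes the value $c$ at some point $z_k$. Lemma \ref{max}.(2) gives
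$$\ell_j(z_k)\leq\log^+(|c|/R)\qquad(0\leq j\leq k).$$
The cases $j=0,1$ show that $(z_k)$ is bounded. At a cluster point $z$ we have $p_0(z)=c$, and the sequence $(\ell_j(z))$ is bounded, so $z\in K_\xi$. As $c$ is arbitrary, $K_\xi$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distinct}]
Since $\eta$ has no atom, $\xi(\omega)\neq\xi(\omega')$ almost surely. Apply Proposition \ref{separate}.
\end{proof}

\subsection{Compactness of supports}

\begin{proof}[Proof of Theorem \ref{compact}]
Fix distinct ends $\xi,\xi'\in\supp\eta$, and let $\nu$ be stationary. Under $\Prob\otimes\nu$, the point $f^n_\omega(z)$ has law $\nu$ for every $n$, whereas $\deg f^n_\omega\to\infty$ almost surely. Hence $\log^+\Vert f^n_\omega(z)\Vert/\deg f^n_\omega$ tends to $0$ in probability, and $G_{\xi(\omega)}(z)=0$ almost everywhere. By continuity, $G_\zeta(z)=0$ for all $(\zeta,z)\in\supp\eta\times\supp\nu$. Thus $\supp\nu$ lies in the compact set $K_\xi\cap K_{\xi'}$.
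\end{proof}

\section{Stiffness}\label{sec5}

We first check the hypotheses of Roda's theorem. We then allow $\Gamma$ to contain elements that fix a vertex.

\subsection{Stable manifolds}\label{sec51}
Let $\nu$ be an ergodic stationary measure with compact support. Its Lyapunov exponents $\lambda^+\geq\lambda^-$ have sum $\sum_f\mu(f)\log|\mathrm{Jac}(f)|$. We use three known results.

First, if $\lambda^-\geq0$, then $\nu$ is $\Gamma$-invariant. This is the invariance principle \cite{Cr,AV}.

Second, suppose that $\nu$ is \textbf{hyperbolic}, meaning $\lambda^+>0>\lambda^-$. Then for almost every $(\omega,z)$, the stable manifold
$$W^s(\omega,z):=\Big\{z':\ \limsup\tfrac1n\log\Vert f^n_\omega(z')-f^n_\omega(z)\Vert<0\Big\}$$
is an injectively immersed holomorphic copy of $\C$ \cite[Section 7]{CD}. By Liouville's theorem, it is unbounded.

The third result is the following.

\begin{thm}[Roda]\label{roda}
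Let $\mu$ be finitely supported and non-elementary. Let $\nu$ be a compactly supported, ergodic, hyperbolic stationary measure with $\lambda^++\lambda^-\geq0$. Assume that
\begin{equation}\label{random}
W^s(\omega,z)\neq W^s(\omega',z)\quad\text{for $\Prob\otimes\Prob\otimes\nu$-almost every }(\omega,\omega',z).
\end{equation}
Then $\nu$ is $\Gamma$-invariant.
\end{thm}

In \cite[Theorem 1.1.1]{Ro} this is stated for compact surfaces, where \eqref{random} is derived from the absence of invariant curves. The form above is the one invoked in \cite[Sections 1.3 and 5.3]{Ne}; see also \cite[Section 2]{Du}. We take it as given, and it is used only for the statements on stiffness.

\begin{proof}[Proof of Theorem \ref{stiff}]
By ergodic decomposition we may assume that $\nu$ is ergodic. Its support is compact by Theorem \ref{compact}. Since $\lambda^++\lambda^-\geq0$, either $\lambda^-\geq0$ and we are done, or $\nu$ is hyperbolic and it remains to check \eqref{random}.

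Each $f\in\Sigma_\mu$ maps $\supp\nu$ into itself. So for $z\in\supp\nu$, the points of $W^s(\omega,z)$ have bounded orbits along $\omega$, and $W^s(\omega,z)\subset\{G_\omega=0\}$. By Theorem \ref{distinct}, the unbounded sets $W^s(\omega,z)$ and $W^s(\omega',z)$ almost surely have bounded intersection. Hence they differ.
\end{proof}

The inputs just verified are also those from which \cite[Theorem 1.3]{Ne} obtains Roda's classification of the hyperbolic measures.

\subsection{Groups that are not purely loxodromic}\label{sec52}
From now on, $\mu$ is only assumed finitely supported and non-elementary. The tree $X$ of Section \ref{sec22} is still countable, but it may fail to be locally finite. We replace Lemma \ref{walk} by a theorem of Maher and Tiozzo \cite[Theorems 1.1 and 1.2]{MT}:

\emph{Almost surely, $of^n_\omega$ converges to an end of $X$. The law of this end has no atom, and $\frac1n\mathrm{dist}(o,of^n_\omega)$ converges almost surely to a constant $4\kappa>0$.}

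Their hypothesis is that $\Gamma$ contains two loxodromic elements with no common fixed end. It holds here by Lamy's classification \cite{La2}.

Lemmas \ref{convex} and \ref{max} use only that finitely many pairs $(\alpha,P)$ occur. They therefore hold for any finite collection of finite chains, with any choice of variables and a suitable $R$. Put $L(z):=\log(e+\Vert z\Vert)$.

\begin{prop}\label{drift}
There are $N\geq1$ and $\rho\geq1$ such that
$$\int L(f^N_\omega(z))^{-1/N}\,d\Prob(\omega)<L(z)^{-1/N}\qquad\text{whenever }L(z)>\rho.$$
\end{prop}

\begin{proof}
The inverses of the elements of $\Sigma_\mu$ are polynomial, so there is $b\geq1$ with $L\circ f\geq L/b$ for all $f\in\Sigma_\mu$. Set $\theta:=2^{\kappa/2}>1$, and fix $\epsilon>0$ with $\theta^{-1}+b\sqrt\epsilon<1$.

Two independent itineraries $\omega,\omega'$ almost surely have distinct limit ends. Since $X$ is countable, there is a finite set $\mathcal F$ of two-term chains $(u,v)$ such that, with probability greater than $1-\epsilon$, the chain joining these ends contains a member of $\mathcal F$. Let $D$ bound the degrees of the inverses of the automorphisms $(p_u,p_v)$ for $(u,v)\in\mathcal F$. This bound does not depend on the choice of variables.

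Write $g:=f^N_\omega$ and $g':=f^N_{\omega'}$. For all large $N$, the following event has probability at least $1-\epsilon$: the chain from $[x]g$ to $[x]g'$ contains some $(u,v)\in\mathcal F$, with $u$ and $v$ at least $\kappa N$ steps away from both endpoints. Fix such an $N$ with $2^{\kappa N}\geq2D\theta^N$.

Only finitely many chains are now involved, so Lemma \ref{max}.(2) applies to them. On the event above it gives
\begin{align*}
\max(L\circ g,L\circ g')&\geq\max(\ell_{[x]g},\ell_{[x]g'})-O(1)\\
&\geq2^{\kappa N}\max(\ell_u,\ell_v)-O(1)\geq2^{\kappa N}L/D-O(1),
\end{align*}
with constants that are uniform on $\C^2$. The right-hand side is at least $\theta^NL$ wherever $L>\rho$, for some $\rho\geq1$.

Let $L(z)>\rho$. By independence of $g$ and $g'$, we get $\Prob\big(L(g(z))<\theta^NL(z)\big)^2\leq\epsilon$. Moreover $L(g(z))\geq b^{-N}L(z)$ in all cases. The integral is therefore at most $(\theta^{-1}+b\sqrt\epsilon)L(z)^{-1/N}$.
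\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $V:=\max(L,\rho)^{-1/N}$. This bounded function is maximal on $\{L\leq\rho\}$. By Proposition \ref{drift},
$$\int V(f^N_\omega(z))\,d\Prob(\omega)\leq V(z),$$
with strict inequality when $L(z)>\rho$. Both sides have the same integral against a stationary measure $\nu$. Hence $\nu$ is carried by the compact set $\{L\leq\rho\}$.

For stiffness, it remains as in Section \ref{sec51} to check \eqref{random}. For every $z'\in\C^2$, the sequence $(V(f^{kN}_{\omega'}(z')))_{k\geq0}$ is a positive supermartingale. The maximal inequality gives
$$\Prob\big(\omega':\ L(f^{kN}_{\omega'}(z'))\leq2\rho\text{ for some }k\big)\leq(2\rho/L(z'))^{1/N}.$$
Fix $(\omega,z)$ with $z\in\supp\nu$ and $W^s(\omega,z)$ unbounded, and take $z'\in W^s(\omega,z)$. If $W^s(\omega',z)=W^s(\omega,z)$, then the orbit of $z'$ along $\omega'$ approaches $\supp\nu$, so $\omega'$ belongs to the event above. Letting $z'\to\infty$ in $W^s(\omega,z)$, we see that these $\omega'$ form a null set.
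\end{proof}

\end{document}
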